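\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\calg}{\mathcal G}
\newcommand{\De}{\Delta}
\newcommand{\un}{\underline}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of an upper bound on the dimension of the Rauzy gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\De=\{x\in\RR^3 : x_1,x_2,x_3\geq0,\ x_1+x_2+x_3=1\}$, and consider the following three projective maps of this triangle into itself:
$$
T_1(x)=\frac{(1,x_2,x_3)}{2-x_1},\qquad
T_2(x)=\frac{(x_1,1,x_3)}{2-x_2},\qquad
T_3(x)=\frac{(x_1,x_2,1)}{2-x_3}.
$$
Their attractor is the Rauzy gasket, the unique non-empty compact set $\calg\subset\De$ satisfying $\calg=T_1(\calg)\cup T_2(\calg)\cup T_3(\calg)$.

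This set arose independently in percolation theory \cite{mn}, in symbolic dynamics \cite{ar}, in the study of pseudogroups of rotations \cite{lev} and in Novikov's problem on plane sections of periodic surfaces \cite{dd}. Avila, Hubert and Skripchenko \cite{ahs} proved that $\dim_H(\calg)<2$, and an elementary proof of that fact is given in \cite{ps2}. Fougeron \cite{fou} obtained the explicit bound $1.825$. Pollicott and Sewell \cite{ps} lowered it to $1.7415$, by combining the renewal theorem with a machine computation on a matrix with thousands of rows. Jurga \cite{jurga} and Jiao, Li, Pan and Xu \cite{jlpx} then identified the dimension with the affinity exponent, and De Leo \cite{dl} has recently shown, by a large interval-arithmetic computation, that $1.6853<\dim_H(\calg)<1.6854$. As far as we know, every existing proof of a bound as good as $1.7415$ depends on a computer. We give a short proof, which can be checked entirely by hand, of a slightly stronger bound than that of \cite{ps}.

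\begin{thm}\label{short}
$\dim_H(\calg)\leq1.73$. In particular, $\dim_H(\calg)\leq 1.7415$.
\end{thm}

The gasket is also connected with the exponent $\beta$ that governs the number of integer solutions of the Markoff--Hurwitz equation in four variables \cite{bar,gmr}. De Leo \cite{dl} proves by an elementary argument that $\dim_H(\calg)\leq(1+\beta)/2$. Together with Baragar's estimate $\beta<2.477$ \cite{bar}, this is the shortest earlier route to the bound $1.7415$ that we know, but it leaves the difficulty in the numerical estimation of $\beta$. The geometric part of our proof is a variant of the arguments of \cite{ps} and \cite{dl}. The part that we believe to be new is Lemma \ref{weight}, which gives an explicit weight on triangles whose total does not increase under subdivision. That lemma follows from the convexity of one function of one variable, and it replaces both the computation and the separate treatment of the neutral fixed points.

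Section 2 defines the weight and states the result with a free parameter. Section 3 estimates the area and diameter of the triangles that cover $\calg$, and section 4 reduces the result to a bound on their total weight. That bound is proved in section 5, and the parameter is chosen in section 6. None of the results cited above is used in the proof.

\section{A formal statement}

Write $|x|=|x_1|+|x_2|+|x_3|$ and
$$
M_1=\begin{pmatrix}1&1&1\\0&1&0\\0&0&1\end{pmatrix},\qquad
M_2=\begin{pmatrix}1&0&0\\1&1&1\\0&0&1\end{pmatrix},\qquad
M_3=\begin{pmatrix}1&0&0\\0&1&0\\1&1&1\end{pmatrix}.
$$
For $x\in\De$ we have $|M_jx|=2-x_j$ and $T_j(x)=M_jx/|M_jx|$. Given a word $\un i=(i_1,\ldots,i_n)\in\{1,2,3\}^n$, with $n\geq0$, put
$$
M_{\un i}=M_{i_1}\cdots M_{i_n},\qquad
T_{\un i}=T_{i_1}\circ\cdots\circ T_{i_n},\qquad
\De_{\un i}=T_{\un i}(\De).
$$
Then $T_{\un i}(x)=M_{\un i}x/|M_{\un i}x|$. By the invariance of $\calg$, the sets $\De_{\un i}$ with $\un i\in\{1,2,3\}^n$ cover $\calg$ for every $n$.

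\begin{definition}[Size and weight]
Fix $u\in(0,1)$. If $M_{\un i}$ has column sums $(a,b,c)$, the \emph{size} and the \emph{weight} of $\un i$ are
$$
N_{\un i}=\frac{a+b+c}{2}\qquad\hbox{and}\qquad W_{\un i}=\frac{N_{\un i}^{\,u}}{abc}.
$$
\end{definition}

\begin{lemma}[Column sums]\label{columns}
Let $\un i$ have length $n$, column sums $(a,b,c)$ and size $N$. Then the words $\un i1$, $\un i2$, $\un i3$ have column sums
$$
(a,\,a+b,\,a+c),\qquad(a+b,\,b,\,b+c),\qquad(a+c,\,b+c,\,c)
$$
and sizes $N+a$, $N+b$, $N+c$, respectively. Moreover, $1\leq a,b,c\leq N$ and $N>n$.
\end{lemma}

\begin{proof}
Multiplying a matrix on the right by $M_j$ adds its $j$th column to the other two, which gives the formulae. The inequalities hold for the empty word, where $a=b=c=1$ and $N=3/2$, and the formulae show that they persist when a letter is appended.
\end{proof}

Theorem \ref{short} is the case $u=0.54$ of the following statement.

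\begin{thm}\label{long}
If $u\in(0,1)$ and $u+2^u\leq2$, then $\dim_H(\calg)\leq2-u/2$.
\end{thm}

\section{Triangle estimates}

Areas and diameters are Euclidean, so that $\area(\De)=\sqrt3/2$. We start with a standard formula.

\begin{lemma}[Area]\label{area}
If $\un i$ has column sums $(a,b,c)$, then $\De_{\un i}$ is a triangle of area $\area(\De)/(abc)$.
\end{lemma}

\begin{proof}
The set $\De_{\un i}$ is the intersection of $\De$ with the cone spanned by the columns of $M_{\un i}$. It is therefore the triangle whose vertices are these columns divided by $a$, $b$ and $c$. The ratio $\area(\De_{\un i})/\area(\De)$ is the determinant of the three vertices, which is $\det(M_{\un i})/(abc)=1/(abc)$.
\end{proof}

\begin{lemma}[Diameter]\label{diameter}
For every word $\un i$, we have $\diam(\De_{\un i})\leq6/N_{\un i}$.
\end{lemma}

\begin{proof}
For $p,q\in\De$, the definition of $T_1$ gives
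$$
(2-p_1)\big(T_1(p)-T_1(q)\big)=(0,\,p_2-q_2,\,p_3-q_3)+(p_1-q_1)\,T_1(q).
$$
Since $|T_1(q)|=1$, the right hand side has norm at most $|p-q|$. By symmetry, $|M_jp|\,|T_j(p)-T_j(q)|\leq|p-q|$ for each $j$. As $|M_jM_{\un i}p|=|M_jT_{\un i}(p)|\,|M_{\un i}p|$, induction on the length of the word gives
$$
|M_{\un i}p|\,|T_{\un i}(p)-T_{\un i}(q)|\leq|p-q|\leq2.
$$
Take $p=(\frac13,\frac13,\frac13)$, so that $|M_{\un i}p|=\frac23N_{\un i}$. Every point of $\De_{\un i}$ then lies within $3/N_{\un i}$ of $T_{\un i}(p)$ in the norm $|\cdot|$, and hence also in the Euclidean norm.
\end{proof}

\begin{rem}
A diameter bound of this order appears in \cite{dl}. The idea of choosing a norm in which these matrices do not expand transversally comes from Avila and Delecroix \cite{ad}.
\end{rem}

\section{Cover estimates}

Following \cite[\S4]{ps}, we cover each triangle at the scale of its width.

\begin{lemma}\label{cover}
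Let $u\in(0,1)$, and suppose that the total weights
$$
X_n:=\sum_{\un i\in\{1,2,3\}^n}W_{\un i}
$$
are bounded. Then $\dim_H(\calg)\leq2-u/2$.
\end{lemma}

\begin{proof}
Put $s=2-u/2$. Let $\un i$ have length $n$, column sums $(a,b,c)$ and size $N$. Let $d$ be the length of the longest side of $\De_{\un i}$, and let $h\leq d$ be the altitude on that side. Lemmas \ref{columns}, \ref{area} and \ref{diameter} give
$$
dh=\frac{\sqrt3}{abc}
\qquad\hbox{and}\qquad
\frac1h=\frac{abc\,d}{\sqrt3}\leq\frac{N^3}{\sqrt3}\cdot\frac6N\leq4N^2.
$$
The triangle lies in a $d\times h$ rectangle, so it is covered by at most $2d/h$ squares of side $h$. The $s$th powers of their diameters sum to at most
$$
\frac{2d}{h}\big(\sqrt2\,h\big)^s\leq4\,dh\cdot h^{-u/2}\leq\frac{4\sqrt3}{abc}\,(2N)^u\leq14\,W_{\un i}.
$$
Taking all words of length $n$, we obtain a cover of $\calg$ by squares of side at most $6/n$, for which the corresponding sum is at most $14X_n$. Letting $n\to\infty$ shows that the $s$-dimensional Hausdorff measure of $\calg$ is finite.
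\end{proof}

\section{An inductive bound on $X_n$}

It remains to compare the weight of a word with the weights of its three extensions.

\begin{lemma}[Weight Lemma]\label{weight}
If $u\in(0,1)$ and $u+2^u\leq2$, then for every word $\un i$,
$$
W_{\un i1}+W_{\un i2}+W_{\un i3}\leq W_{\un i}.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{columns}, the claim is that
$$
\sum_{\rm cyc}\frac{(N+a)^u}{a(a+b)(a+c)}\leq\frac{N^u}{abc},
$$
where the sum runs over the three cyclic permutations of $(a,b,c)$. Both sides are homogeneous of the same degree, so we may rescale to $N=1$. Then $a,b,c\in(0,1]$ and $a+b+c=2$. After clearing denominators, the claim reads
$$
\sum_{\rm cyc}bc(b+c)(1+a)^u\leq(a+b)(b+c)(c+a)=\sum_{\rm cyc}bc(b+c)+2abc.
$$
Move the last sum to the left, divide by $abc$ and use $b+c=2-a$. The variables separate, and we are left to prove
\begin{equation}\label{separate}
\psi(a)+\psi(b)+\psi(c)\leq2,
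\end{equation}
where
$$
\psi(t)=(2-t)\,\frac{(1+t)^u-1}{t}=u\int_0^1(2-t)(1+rt)^{u-1}\,\mathrm dr.
$$
For each $r$, the integrand is a product of two positive, non-increasing, convex functions of $t\in[0,1]$, so it is convex. Hence $\psi$ is convex on $[0,1]$, with $\psi(0)=2u$ and $\psi(1)=2^u-1$, and it lies below its chord:
$$
\psi(t)\leq2u(1-t)+(2^u-1)\,t.
$$
Adding this over $t=a,b,c$ and using $a+b+c=2$, we find
$$
\psi(a)+\psi(b)+\psi(c)\leq2u+2(2^u-1)\leq2,
$$
which is \eqref{separate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Summing Lemma \ref{weight} over the words of length $n$ gives $X_{n+1}\leq X_n$. Thus $(X_n)$ is bounded, and Lemma \ref{cover} applies.
\end{proof}

\begin{rem}
Bounding a critical exponent by exhibiting a positive test function is a standard method; see \cite{pv}, and \cite{dl,dl2} for this gasket. There the test function is found numerically, after inducing on runs of equal letters to remove the neutral fixed points. Our test function is $1/(abc)$ on the triangle $a+b+c=2$, $0<a,b,c\leq1$. It is unbounded near the three vertices, and this is what makes inducing unnecessary.
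\end{rem}

\section{A numerical estimate}

\begin{proof}[Proof of Theorem \ref{short}]
We have $1.415^2>2$ and, by the binomial theorem, $1.03^{25}>1+25(0.03)+300(0.03)^2>2$. Therefore
$$
2^{0.54}=2^{1/2}\cdot2^{1/25}<1.415\times1.03<1.46.
$$
So $u=0.54$ satisfies $u+2^u\leq2$, and Theorem \ref{long} gives $\dim_H(\calg)\leq2-0.27=1.73$.
\end{proof}

\begin{rem}
The root of $u+2^u=2$ is approximately $0.543$, so the best bound available from Theorem \ref{long} is approximately $1.7285$. No larger $u$ is possible in Lemma \ref{weight}: along the words $(1,\ldots,1)$ the rescaled column sums tend to $(0,1,1)$, where the left hand side of \eqref{separate} equals $2(u+2^u-1)$.
\end{rem}

\end{document}
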